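\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\End}{\operatorname{\sf End}}
\newcommand{\Hom}{\operatorname{\sf Hom}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\sgn}{\operatorname{\sf sgn}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\title[NilCoxeter algebras]{Simple modules for nilCoxeter algebras of infinite Coxeter groups}
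\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be the nilCoxeter algebra of a Coxeter group $W$ of finite rank,
over an arbitrary field. We determine when $A$ is prime, when it is
Noetherian, when it satisfies a polynomial identity, when its simple modules
are finite dimensional, and when it is primitive. For $W$ infinite and
irreducible, $A$ is always prime. It is Noetherian and PI if $W$ is affine,
and otherwise it is primitive and has neither property.

In every affine type we construct all the simple modules. They are
parametrised by the closed points of an affine space, and their dimensions
over their endomorphism fields are the indices of the parabolic subgroups of
the finite Weyl group. This proves a conjecture of Benson and Lim, and
extends it to all affine types and all characteristics.
\end{abstract}

\keywords{NilCoxeter algebra, Coxeter group, simple module, prime ring,
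primitive ring, PI algebra}
\subjclass[2020]{20F55 (primary), 16D60, 16N60, 16R20, 20C08 (secondary)}
\maketitle

\section{Introduction}

The nilCoxeter algebra $\mcN(W)$ of a Coxeter system $(W,S)$ over a field $k$
has generators $Y_s$, $s\in S$, which satisfy the braid relations and square
to zero. Benson and Lim~\cite{BL} proved that in type $\tilde A_{n-1}$ it is a
prime Noetherian PI algebra with finite dimensional simple modules, the largest
of which has dimension $n!$ when $k$ is algebraically closed. They conjectured
that over an algebraically closed field of characteristic zero the weight
spaces of the simple modules are one dimensional, and checked this for
$n\le4$. Here we decide which of the properties in their theorem hold for each
Coxeter group of finite rank, and we find all the simple modules in affine type.

By a \emph{component} of $W$ we mean an irreducible component of $(W,S)$. We
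call it \emph{indefinite} if it is neither finite nor affine. The main result
is the following.

\begin{theorem}\label{th:main}
Let $S$ be finite and non-empty, let $k$ be any field, and let $A=\mcN(W)$.
\begin{enumerate}
\item $A$ is prime if and only if no component of $W$ is finite.
\item The following are equivalent.
\begin{enumerate}
\item $A$ is left, or equivalently right, Noetherian.
\item $A$ is a PI algebra.
\item All simple $A$-modules are finite dimensional.
\item No component of $W$ is indefinite.
\end{enumerate}
For $k$ algebraically closed, they are also equivalent to
\begin{enumerate}
\item[(e)] The finite dimensional simple $A$-modules have bounded dimension.
\end{enumerate}
\item If {\rm(d)} holds, the largest dimension of a simple module over its
endomorphism ring is $|W_0|$, where $W_0$ is the product of the finite Weyl
groups of the affine components.
\item $A$ is primitive if and only if no component is finite, some component
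is indefinite, and either $k$ is at most countable or no component is affine.
\end{enumerate}
\end{theorem}

Part (1) is Theorem~\ref{th:prime}, and the proofs of the other parts are
completed at the end of Section~\ref{se:indef}. Part (3) is a consequence of
the following classification, which is proved in Theorem~\ref{th:simples} and
Corollary~\ref{co:weights}.

\begin{theorem}\label{th:intro-simples}
Let $W$ be an affine Weyl group whose finite Weyl group $W_0$ has rank $r$.
The isomorphism classes of simple $\mcN(W)$-modules are in bijection with the
maximal ideals $\mfn$ of $k[q_1,\dots,q_r]$. The module corresponding to
$\mfn$ has endomorphism ring $\tilde k=k[q_1,\dots,q_r]/\mfn$, and its
dimension over $\tilde k$ is $|W_0:W_J|$, where $J=\{j\mid q_j\in\mfn\}$ and
$W_J$ is the corresponding parabolic subgroup. If $k$ is algebraically closed,
of any characteristic, then its weight spaces are one dimensional.
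\end{theorem}

In type $\tilde A_{n-1}$ this proves the conjecture of~\cite{BL}. The modules
are explicit, see Remark~\ref{rk:formulae}. We do not classify the simple
modules in indefinite type.

For affine $W$ we also determine $A$ as a module over its centre
(Theorem~\ref{th:free}). This gives the dimension of the quotient of $A$ at
every central character. The proof of primeness rests on the next statement,
which was obtained for type $\tilde A_{n-1}$ in~\cite{BL} by a calculation
with affine permutations.

\begin{theorem}\label{th:intro-join}
Let $W$ be a Coxeter group, of any rank, with no finite component. For all
$u,v\in W$ there is $w\in W$ with $\ell(uwv)=\ell(u)+\ell(w)+\ell(v)$.
\end{theorem}

Some of what we need in affine type is known. The description of the centre,
and finite generation over it, are instances of results of
Vign\'eras~\cite{Vi} and Schmidt~\cite{Sc} on generic Hecke algebras; we give
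short direct proofs. The commutative subalgebra $C$ and its weights are taken
from~\cite{BL}. Sorting simple modules by the faces of the Weyl chamber
follows Abe's classification~\cite{Abe} for pro-$p$ Iwahori Hecke algebras in
characteristic $p$. Benkart and Meinel~\cite{BM} and Green~\cite{Gr} studied
affine nilTemperley--Lieb algebras through representations on particle
configurations, and our modules play the same role. For general $W$ we adapt
two methods from group rings: the use of finite conjugacy classes in
Connell's primeness theorem \cite[Chapter~4]{Pa}, and Formanek's construction
of comaximal one-sided ideals~\cite{Fo}.

The paper is arranged in this way. Section~\ref{se:W} contains the facts about
Coxeter groups, including Theorem~\ref{th:intro-join}, and Section~\ref{se:N}
deduces primeness. Sections~\ref{se:centre} and~\ref{se:modules} deal with the
centre and the simple modules in affine type, and Section~\ref{se:indef} with
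indefinite type. In Section~\ref{se:example} we write out the results for
$\tilde A_{n-1}$ and compare them with the computations in~\cite{BL}.

\section{The Coxeter group $W$}\label{se:W}

In this section and the next, $S$ may be infinite unless we say otherwise. Our
references for Coxeter groups are \cite{BB,Hu}. Let $V$ be the geometric
representation, with simple roots $\alpha_s$ and bilinear form $B$. Let $T$ be
the set of reflections, and put
\[ N(w)=\{t\in T\mid \ell(tw)<\ell(w)\}. \]
Then $|N(w)|=\ell(w)$. Writing $+$ for symmetric difference, we have
$N(uv)=N(u)+uN(v)u^{-1}$, and hence
\begin{equation}\label{eq:N}
u^{-1}N(uwv)u=N(u^{-1})+N(w)+wN(v)w^{-1}.
\end{equation}
A product $w_1\cdots w_m$ is \emph{reduced} if its length is
$\sum\ell(w_i)$. So $uwv$ is reduced exactly when the three sets on the right
of~\eqref{eq:N} are pairwise disjoint.

\begin{lemma}\label{le:three}
If $N(u^{-1})\cap wN(v)w^{-1}=\varnothing$, then $uwv$ is reduced if and only
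if $uw$ and $wv$ are both reduced.
\end{lemma}
\begin{proof}
The other two disjointness conditions say that $uw$ and $wv$ are reduced.
\end{proof}

Let $\Delta$ be the normal subgroup of elements of $W$ that have finitely many
conjugates.

\begin{lemma}\label{le:Delta}
If no component of $W$ is finite, then $\Delta$ contains no reflection, and it
is torsion free abelian.
\end{lemma}
\begin{proof}
Let $s\in S$ lie in the component $W'$. If the span of the orbit $W'\alpha_s$
contains a simple root, then it contains the simple roots adjacent to it in
the Coxeter graph. So this span is the geometric representation of $W'$, and
$W'$ acts faithfully on the orbit. The orbit is therefore infinite, and so is
the conjugacy class of $s$.

In a group with no non-trivial finite normal subgroup, $\Delta$ is torsion
free abelian \cite[\S4.1]{Pa}. So let $F$ be a finite normal subgroup of $W$.
The idempotent $e=|F|^{-1}\sum_{x\in F}x$ on $V$ commutes with each $s\in S$,
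and so $e\alpha_s$ is $0$ or $\alpha_s$. In the first case $e$ kills the
infinitely many positive roots in $W\alpha_s$. This is impossible, because all
but finitely many positive roots stay positive under every element of $F$.
Thus $e=1$ and $F=1$.
\end{proof}

We use P.~M.~Neumann's separation lemma~\cite{Ne}: if a group acts on a set
with all orbits infinite, and $X$ is a finite subset, then $gX\cap
X=\varnothing$ for some group element $g$. The case $X=\varnothing$ of the
next theorem is Theorem~\ref{th:intro-join}.

\begin{theorem}\label{th:join}
Suppose that no component of $W$ is finite. Let $u,v\in W$, and let $X$ be a
finite subset of $W\setminus\Delta$. Then there is $w\in W$ such that $uwv$ is
reduced and
\begin{equation}\label{eq:sep}
wXw^{-1}\cap X=\varnothing.
\end{equation}
\end{theorem}
\begin{proof}
By Lemma~\ref{le:Delta} we may enlarge $X$ to contain $N(u^{-1})\cup N(v)$.
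Put $m=\ell(u)+\ell(v)$, and let $F$ be the finite set of products of at most
$m$ elements of $N(u^{-1})\cup N(v)$. It is closed under inverses. Apply the
separation lemma to the conjugation action on $W\setminus\Delta$ and the
subset $\bigcup_{x\in F}xXx^{-1}$. We obtain $g\in W$ such that every
$w\in FgF$ satisfies~\eqref{eq:sep}.

Put $d(w)=m+\ell(w)-\ell(uwv)$, so that $0\le d(w)\le 2m$. Suppose that $w$
satisfies~\eqref{eq:sep} and $d(w)>0$. By Lemma~\ref{le:three}, one of $uw$
and $wv$ is not reduced. In the first case choose $t\in N(u^{-1})\cap N(w)$.
Then $\ell(tw)<\ell(w)$. By~\eqref{eq:sep}, $t\notin wN(v)w^{-1}$, so $t$ lies
in exactly two of the three sets in~\eqref{eq:N}. Hence
$utu^{-1}\notin N(uwv)$, which says that $\ell(utwv)>\ell(uwv)$. It follows
that $d(tw)\le d(w)-2$. In the second case, the same argument applied to
$v^{-1}w^{-1}u^{-1}$ gives $t\in N(v)$ with $d(wt)\le d(w)-2$.

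Starting from $g$, we reach an element with $d=0$ in at most $m$ such steps,
and every element on the way lies in $FgF$.
\end{proof}

For $t\in T$, let $H(t)=\{w\mid t\in N(w)\}$. This is the half-space of $t$
that does not contain~$1$. Disjoint half-spaces in indefinite type were
constructed by Caprace and R\'emy~\cite{CR} and by Edgar~\cite{Ed}. We include
a proof of the form that we need.

\begin{lemma}\label{le:half}
If $S$ is finite and some component is indefinite, then there are reflections
$t_1,t_2,\dots$ such that the sets $H(t_j)$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Choose $S'\subseteq S$ minimal such that $B$ is not positive semidefinite on
the span $V'$ of the $\alpha_s$, $s\in S'$. Then $S'$ is connected,
$|S'|\ge3$, and $B$ is positive semidefinite on each coordinate hyperplane of
$V'$. A non-zero vector in the radical of $V'$ would span a complement to one
of these hyperplanes. So $B$ is non-degenerate on $V'$, of signature
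$(|S'|-1,1)$. Therefore $W'=\langle S'\rangle$ is an infinite, discrete,
irreducible subgroup of $GL(V')$ \cite[\S\S6.2--6.4]{Hu}, and its set of roots
is unbounded. The Perron--Frobenius theorem gives $z\in V'$ with positive
coordinates and $B(z,\alpha_s)<0$ for all $s\in S'$. In particular
$B(z,z)<0$.

Consider the rays that are limits of rays through positive roots of $W'$ whose
Euclidean norms tend to infinity. They are isotropic, and $B(z,-)$ is negative
on them. So they lie in one half of the light cone, and $B(x,y)<0$ for
non-zero $x,y$ on different such rays. The set of these rays is non-empty and
stable under $W'$. Hence it spans $V'$, and has at least three members. It
follows that there are positive roots $\beta_1,\beta_2,\beta_3$ with
$B(\beta_i,\beta_j)\le-1$ for $i\ne j$. Let $r_1,r_2,r_3$ be their
reflections. For $i\ne j$, infinitely many roots are non-negative combinations
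of $\beta_i$ and $\beta_j$, so no element of $W$ makes both of them negative.
Thus the $H(r_i)$ are pairwise disjoint.

Left multiplication by $W$ permutes the sets $H(t)$ and their complements, and
$t$ exchanges $H(t)$ with its complement. So a non-empty alternating word in
$r_1,r_2$ carries $H(r_3)$ into $H(r_1)\cup H(r_2)$. The sets
$(r_1r_2)^jH(r_3)$, $j\ge0$, are therefore pairwise disjoint. At most one of
them contains $1$, and the others have the form $H(t)$.
\end{proof}

\section{The nilCoxeter algebra}\label{se:N}

The algebra $A=\mcN(W)$ has a basis $Y_w$, $w\in W$, with multiplication
\begin{equation}\label{eq:mult}
Y_uY_v=\begin{cases}Y_{uv}&\text{if $uv$ is reduced,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
It is graded by length, and $Y_w\mapsto Y_{w^{-1}}$ is an anti-automorphism.
It is the tensor product of the nilCoxeter algebras of the components, and
each of these is also a quotient of $A$. The \emph{support} of $\sum a_wY_w$
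is the set of $w$ with $a_w\ne0$.

\begin{theorem}\label{th:prime}
The algebra $A$ is prime if and only if no component of $W$ is finite.
\end{theorem}
\begin{proof}
If $u$ is the longest element of a finite component, then $Y_uAY_u=0$.

Now suppose that there is no finite component. Let $x=\sum a_uY_u$ and
$y=\sum b_vY_v$ be non-zero, with supports $U_1$ and $U_2$, and fix
$u_0\in U_1$, $v_0\in U_2$. Let $X$ be the union of
$(U_1^{-1}U_1\cup U_2U_2^{-1})\setminus\Delta$ with the sets $N(u^{-1})$ for
$u\in U_1$ and $N(v)$ for $v\in U_2$. By Theorem~\ref{th:join}, choose $w$
satisfying~\eqref{eq:sep} with $u_0wv_0$ reduced. Put
\[ U_1'=\{u\in U_1\mid uw\text{ is reduced}\},\qquad
U_2'=\{v\in U_2\mid wv\text{ is reduced}\}. \]
By Lemma~\ref{le:three},
\[ xY_wy=\sum_{u\in U_1',\,v\in U_2'}a_ub_vY_{uwv}. \]
If $uwv=u'wv'$ in this sum, then $u'^{-1}u=w(v'v^{-1})w^{-1}$, and
by~\eqref{eq:sep} both $u'^{-1}u$ and $v'v^{-1}$ lie in $\Delta$. So the terms
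with $u\in u_0\Delta$ and $v\in\Delta v_0$ can cancel only among themselves.
Identify $A$ with the group algebra $kW$ as a vector space. The sum of these
terms is then
\[ u_0\Bigl(\sum_{u\in U_1'\cap u_0\Delta}a_u\,u_0^{-1}u\Bigr)
\Bigl(\sum_{v\in U_2'\cap\Delta v_0}b_v\,wvv_0^{-1}w^{-1}\Bigr)wv_0. \]
Both brackets are non-zero elements of $k\Delta$, which is a domain by
Lemma~\ref{le:Delta}. Hence $xY_wy\ne0$.
\end{proof}

\begin{lemma}\label{le:support}
If no component is finite, then the support of a central element of $A$ is
contained in $\Delta$.
\end{lemma}
\begin{proof}
Let $z$ have support $U$, and suppose that $u\in X=U\setminus\Delta$. Choose
$w$ satisfying~\eqref{eq:sep} with $uw$ reduced. Then $uw$ is in the support
of $zY_w$. It is not in the support of $Y_wz$, since $w^{-1}uw\notin U$.
\end{proof}

\begin{lemma}\label{le:countable}
Suppose that $S$ is finite, that no component is finite, and that either $k$
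is at most countable or no component is affine. Then there are non-zero
elements $c_1,c_2,\dots$ of $A$ such that every non-zero ideal contains one of
them.
\end{lemma}
\begin{proof}
If $k$ is at most countable then $A$ is countable, and we list its non-zero
elements. Otherwise all components are indefinite. Qi~\cite{Qi} proved that
in an irreducible indefinite Coxeter group of finite rank every non-identity
element has infinitely many conjugates. So $\Delta=1$.

Let $u_1,\dots,u_m\in W$ be distinct, and let $y_1,\dots,y_m\in A$ with
$y_1\ne0$. We claim that $\sum_iY_{u_i}Y_wy_i\ne0$ for some $w$. Fix $v_0$ in
the support of $y_1$. Let $X$ consist of the non-identity elements among the
$u_1^{-1}u_i$ and the $v_0v^{-1}$, with $v$ in the support of some $y_i$.
Choose $w$ satisfying~\eqref{eq:sep} with $u_1wv_0$ reduced. Then
$u_iwv=u_1wv_0$ forces $i=1$ and $v=v_0$, which proves the claim.

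Expanding along the first factor and using induction on $m$, we obtain
$w_1,\dots,w_{m-1}$ such that
\[ c=\sum_{\sigma\in\sym m}\sgn(\sigma)\,
Y_{u_{\sigma(1)}}Y_{w_1}Y_{u_{\sigma(2)}}\cdots
Y_{w_{m-1}}Y_{u_{\sigma(m)}}\ne0. \]
This expression is multilinear and alternating in the $Y_{u_i}$. If
$x=\sum a_iY_{u_i}$ with $a_j\ne0$, then substituting $x$ for $Y_{u_j}$ shows
that $a_jc\in AxA$. We take $c_n$ to be the element $c$ formed from all the
elements of $W$ of length at most $n$.
\end{proof}

\section{The centre in affine type}\label{se:centre}

In this section and the next, $S$ is finite and all components of $W$ are
affine. Thus $W=Q\rtimes W_0$, where $W_0$ is the Weyl group of a reduced
crystallographic root system $\Phi$ of rank $r$, and $Q$ is the coroot
lattice. We regard the roots as linear forms on $E=Q\otimes\mathbb R$, and
write $\alpha_1,\dots,\alpha_r$ for the simple roots. Let $P$ be the coweight
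lattice, with fundamental coweights $\varpi_i$, and put $f=|P:Q|$. The
dominant elements of $Q$ and $P$ form the monoids $Q_+$ and $P_+$.

Let $W^\sharp=P\rtimes W_0$. We write $\tau_\mu$ for translation by $\mu$, and
$\bar w\in W_0$ for the linear part of $w\in W^\sharp$. Fix a point $o$ of the
fundamental alcove, and for $\alpha\in\Phi$ put
\[ n_\alpha(w)=\lfloor\alpha(wo)\rfloor-\lfloor\alpha(o)\rfloor. \]
Directly from the definition,
\begin{equation}\label{eq:n}
n_{-\alpha}(w)=-n_\alpha(w),\qquad n_\alpha(\tau_\mu)=\alpha(\mu),\qquad
n_\alpha(uv)=n_\alpha(u)+n_{\bar u^{-1}\alpha}(v).
\end{equation}
The length of $w\in W$ is the number of hyperplanes $\alpha=j$, $j\in\bZ$,
separating $o$ from $wo$ \cite[\S4.5]{Hu}. So
$\ell(w)=\sum_{\alpha>0}|n_\alpha(w)|$, and we use this formula to extend
$\ell$ to $W^\sharp$. Then
\begin{equation}\label{eq:reduced}
uv\text{ is reduced}\iff
n_\alpha(u)\,n_{\bar u^{-1}\alpha}(v)\ge0\text{ for all }\alpha\in\Phi.
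\end{equation}
The rule~\eqref{eq:mult} defines an algebra $A^\sharp$ with basis $Y_w$,
$w\in W^\sharp$. It is graded by $W^\sharp/W\cong P/Q$, and its component of
degree zero is $A$.

\begin{definition}
For $\mu\in P$ put $Z_\mu=Y_{\tau_\mu}$, and for $\lambda\in P_+$ put
$\hat Z_\lambda=\sum_{\mu\in W_0\lambda}Z_\mu$. Let $C$ be the span of the
$Z_\mu$ with $\mu\in Q$. Let $R$ and $R^\sharp$ be the spans of the
$\hat Z_\lambda$ with $\lambda\in Q_+$ and $\lambda\in P_+$ respectively.
\end{definition}

\begin{lemma}\label{le:Z}
Let $\mu,\nu\in P$, $\lambda,\lambda'\in P_+$ and $w\in W^\sharp$.
\begin{enumerate}
\item $Z_\mu Z_\nu=Z_{\mu+\nu}$ if $\mu$ and $\nu$ lie in a common closed Weyl
chamber, and $Z_\mu Z_\nu=0$ otherwise.
\item $\hat Z_\lambda\hat Z_{\lambda'}=\hat Z_{\lambda+\lambda'}$, and
$\hat Z_\lambda Z_\mu=Z_\mu^2$ if $\mu\in W_0\lambda$.
\item $Y_wZ_\mu=Z_{\bar w\mu}Y_w$.
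\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from~\eqref{eq:reduced}. For (2), a closed chamber meets each
$W_0$-orbit once, so the non-zero terms of $\hat Z_\lambda\hat Z_{\lambda'}$
come from the pairs $(x\lambda,x\lambda')$, $x\in W_0$. These pairs correspond
bijectively to the points of $W_0(\lambda+\lambda')$, because the stabiliser
of $\lambda+\lambda'$ is the intersection of those of $\lambda$ and
$\lambda'$. The second formula follows from (1) in the same way. For (3), we
have $w\tau_\mu=\tau_{\bar w\mu}w$, and each of the two products is reduced
exactly when $n_\alpha(w)\alpha(\bar w\mu)\ge0$ for all $\alpha$.
\end{proof}

So $C$ is a commutative subalgebra of $A$ on which $W_0$ acts, and $R^\sharp$
is the polynomial ring in the elements $X_i=\hat Z_{\varpi_i}$. Since
$k[X_1^f,\dots,X_r^f]\subseteq R$, the algebra $R$ is finitely generated and
$R^\sharp$ is a finitely generated $R$-module.

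\begin{proposition}\label{pr:centre}
The centre of $A$ is $R$.
\end{proposition}
\begin{proof}
By Lemma~\ref{le:Z}\,(3), $R$ is central. An element of $W$ with non-trivial
linear part has infinitely many conjugates under translations. So by
Lemma~\ref{le:support}, a central element has the form
$z=\sum a_\mu Z_\mu$. Given $\mu\in Q$ and $x\in W_0$, choose $\nu\in Q$ in an
open chamber whose closure contains $x\mu$. For $w=\tau_{N\nu}x$ with $N$
large, $w\tau_\mu$ is reduced. The coefficient of $Y_{w\tau_\mu}$ is $a_\mu$
in $Y_wz$ and $a_{x\mu}$ in $zY_w$. Hence $z\in R$.
\end{proof}

\begin{theorem}\label{th:free}
The algebra $A^\sharp$ is a free $R^\sharp$-module of rank $|W_0|^2$. As an
$R$-module, $A$ is a direct sum of $|W_0|^2/f$ copies of $R^\sharp$. In
particular, for every maximal ideal $\mfm$ of $R$,
\[ \dim_kA/\mfm A=\frac{|W_0|^2}{f}\,\dim_kR^\sharp/\mfm R^\sharp. \]
\end{theorem}
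\begin{proof}
For $x\in W_0$, let $\mcB_x$ be the set of $b\in W^\sharp$ with
$0<\alpha_i(x^{-1}bo)<1$ for all $i$. This is a set of coset representatives
for $P$ in $W^\sharp$, so it has $|W_0|$ elements. Each $w\in W^\sharp$ is
uniquely of the form $\tau_{x\lambda}b$ with $x\in W_0$, $\lambda\in P_+$ and
$b\in\mcB_x$. Here $x$ is determined by the Weyl chamber containing $wo$. Let
$\mcB$ be the disjoint union of the $\mcB_x$.

Let $m(w)$ be the number of positive roots $\alpha$ with $n_\alpha(w)<0$, or
equivalently with $\alpha(wo)<0$. For $b\in\mcB_x$, the product
$\hat Z_\lambda Y_b$ is the sum of the $Y_{\tau_\mu b}$ over those
$\mu\in W_0\lambda$ with $\alpha(\mu)n_\alpha(b)\ge0$ for all $\alpha$. The
term $\mu=x\lambda$ occurs, and $m(\tau_{x\lambda}b)=m(b)$. For any term that
occurs, $n_\alpha(b)<0$ implies $\alpha(\mu)\le0$ and
$n_\alpha(\tau_\mu b)<0$. So $m(\tau_\mu b)\ge m(b)$. If equality holds, then
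$\alpha(\mu)\ge0$ for every positive root with $n_\alpha(b)\ge0$. In that case
$\mu$ lies in the closure of the chamber containing $bo$, and so
$\mu=x\lambda$. Thus
\[ \hat Z_\lambda Y_b=Y_{\tau_{x\lambda}b}+
(\text{terms with a larger value of }m). \]
Since $m$ is bounded, the elements $\hat Z_\lambda Y_b$ form a $k$-basis of
$A^\sharp$. So the $Y_b$, $b\in\mcB$, form an $R^\sharp$-basis.

The stabiliser of the fundamental alcove in $W^\sharp$ maps isomorphically
onto $W^\sharp/W$, and $\mcB$ is stable under right multiplication by it.
Hence $\mcB$ has $|W_0|^2/f$ elements in each degree. The component of degree
zero of $\bigoplus_bR^\sharp Y_b$ is therefore a direct sum of $|W_0|^2/f$
copies of each graded component of $R^\sharp$.
\end{proof}

\begin{corollary}\label{co:PI}
The algebra $A$ is Noetherian and PI, and its simple modules are finite
dimensional.
\end{corollary}
\begin{proof}
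It is a finitely generated module over the finitely generated central
subalgebra $R$. Now use \cite[13.1.13 and 13.10.3]{MR}.
\end{proof}

\section{Modules in affine type}\label{se:modules}

Fix $J\subseteq\{1,\dots,r\}$. Let $W_J\le W_0$ be the parabolic subgroup, let
$Q_J$ be the span of the coroots $\alpha_j^\vee$ with $j\in J$, and let
$G_J=Q_J\rtimes W_J$. Put
\[ Q^J=\{\beta\in Q\mid\alpha_j(\beta)=0\text{ for all }j\in J\},\qquad
Q^J_+=Q^J\cap Q_+,\qquad\lambda_J=f\sum_{i\notin J}\varpi_i\in Q^J_+. \]
The stabiliser of $\lambda_J$ in $W_0$ is $W_J$. Let $L_J$ be the group
algebra of $Q/Q_J$, and write $q^\beta$ for the image of $\beta\in Q$ in it.
With $q_i=q^{\alpha_i^\vee}$, we have $L_J=k[q_i^{\pm1}\mid i\notin J]$.

Let $M_J$ be the vector space with basis $W/G_J$. The \emph{direction} of the
coset $vG_J$ is $\bar v\lambda_J$. Since $Q$ normalises $G_J$, the rule
$(vG_J)q^\beta=v\tau_\beta G_J$ defines a free action of $Q/Q_J$ on $W/G_J$.
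It commutes with the left action of $W$, and its orbits are the sets of cosets
of a given direction. Thus $M_J$ is a free $L_J$-module of rank $|W_0:W_J|$.

\begin{definition}
An element $w\in W$ \emph{points towards} $\nu\in E$ if $\alpha(\nu)>0$ for
every $\alpha\in\Phi$ with $n_\alpha(w)>0$. For $\xi\in W/G_J$, put
\[ Y_w\xi=\begin{cases}
w\xi&\text{if $w$ points towards the direction of $w\xi$,}\\
0&\text{otherwise.}\end{cases} \]
\end{definition}

\begin{lemma}\label{le:module}
This makes $M_J$ an $A$-module, and the action is $L_J$-linear.
\end{lemma}
\begin{proof}
Let $\nu$ be the direction of $uv\xi$, so that $v\xi$ has direction
$\bar u^{-1}\nu$. Then $Y_u(Y_v\xi)\ne0$ if and only if, for each $\alpha$,
each of the integers $n_\alpha(u)$ and $n_{\bar u^{-1}\alpha}(v)$ either is
zero or has the same strict sign as $\alpha(\nu)$. It is equivalent to ask
that these two integers do not have opposite signs and that their sum has the
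stated property. By~\eqref{eq:n} and~\eqref{eq:reduced}, this says that
$(Y_uY_v)\xi\ne0$. When non-zero, both expressions equal $uv\xi$. The action
is $L_J$-linear because $Q/Q_J$ preserves directions.
\end{proof}

\begin{lemma}\label{le:Caction}
Let $\xi$ have direction $x\lambda_J$, and let $\mu\in Q$. Then
$Z_\mu\xi=\xi q^{x^{-1}\mu}$ if $x^{-1}\mu\in Q^J_+$, and $Z_\mu\xi=0$
otherwise. Consequently:
\begin{enumerate}
\item For $\beta\in Q_+$, the element $\hat Z_\beta$ acts on $M_J$ as
$q^\beta$ if $\beta\in Q^J_+$, and as zero otherwise.
\item For $\mu\in W_0\lambda_J$, the element $Z_\mu$ acts as $q^{\lambda_J}$
on the cosets of direction $\mu$, and kills the other cosets.
\end{enumerate}
\end{lemma}
\begin{proof}
The translation $\tau_\mu$ points towards $x\lambda_J$ if and only if every
root that is positive on $x^{-1}\mu$ is positive on $\lambda_J$. This means
that $x^{-1}\mu\in Q^J_+$. If $\xi=vG_J$ then
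$\tau_\mu v=v\tau_{\bar v^{-1}\mu}$, and
$\bar v^{-1}\mu\equiv x^{-1}\mu$ modulo $Q_J$. The consequences follow since
each $W_0$-orbit has one dominant element.
\end{proof}

\begin{proposition}\label{pr:matrix}
Let $I_J$ be the annihilator of $M_J$ in $A$.
\begin{enumerate}
\item $I_J$ is spanned by the $Y_w$ that it contains, and $I_\varnothing=0$.
\item The action on $M_J$ induces an isomorphism
$(A/I_J)[\hat Z_{\lambda_J}^{-1}]\cong\End_{L_J}(M_J)\cong\Mat_{|W_0:W_J|}(L_J)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\xi$ and $\eta$ be cosets, with directions $\mu$ and $\nu$. The
stabiliser of $\eta$ in $W$ is the group generated by the reflections in the
hyperplanes $\alpha=j$, with $j\in\bZ$ and $\alpha(\nu)=0$. It acts simply
transitively on the connected components of the complement of these
hyperplanes. So there is exactly one $w\in W$ such that
\begin{equation}\label{eq:unique}
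w\xi=\eta,\qquad n_\alpha(w)=0\text{ whenever }\alpha(\nu)=0.
\end{equation}

(1) If $Y_w\xi=\eta$ then~\eqref{eq:unique} holds. So at most one basis
element of $A$ takes $\xi$ to $\eta$, and the non-zero operators among the
$Y_w$ are linearly independent. Every $w$ points towards $wo$, and hence
towards the element of $W_0\lambda_\varnothing$ in the same open chamber. So
no $Y_w$ kills $M_\varnothing$.

(2) By Lemma~\ref{le:Caction}, $\hat Z_{\lambda_J}$ acts as the unit
$q^{\lambda_J}$. So the map to $\End_{L_J}(M_J)$ is defined and injective. Let
$w$ satisfy~\eqref{eq:unique}. Since
$n_\alpha(\tau_{N\nu}w)=N\alpha(\nu)+n_\alpha(w)$, the element $\tau_{N\nu}w$
points towards $\nu$ for large $N$. Then
$\hat Z_{\lambda_J}^{-N-1}Y_{\tau_{N\nu}w}Z_\mu$ takes $\xi$ to $\eta$, and
kills all cosets whose direction is not $\mu$. As $\xi$ and $\eta$ vary, these
maps span $\End_{L_J}(M_J)$ over $k$.
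\end{proof}

\begin{corollary}
We have $A[\hat Z_{\lambda_\varnothing}^{-1}]\cong\Mat_{|W_0|}(k[Q])$. So the
prime algebra $A$ has PI degree $|W_0|$.\hfill\qed
\end{corollary}

\begin{definition}
Let $\mfn$ be a maximal ideal of $k[q_1,\dots,q_r]$, with residue field
$\tilde k$, and let $J=\{j\mid q_j\in\mfn\}$. Make $\tilde k$ an $L_J$-algebra
by sending $q_i$ to $q_i+\mfn$ for $i\notin J$, and put
\[ D(\mfn)=M_J\otimes_{L_J}\tilde k. \]
\end{definition}

\begin{theorem}\label{th:simples}
The modules $D(\mfn)$ are simple and pairwise non-isomorphic, and every simple
$A$-module is isomorphic to one of them. We have $\End_A(D(\mfn))=\tilde k$
and $\dim_{\tilde k}D(\mfn)=|W_0:W_J|$.
\end{theorem}
\begin{proof}
The ideals $\mfn$ that give a fixed $J$ correspond bijectively to the maximal
ideals of $L_J$. So the corresponding $D(\mfn)$ are the distinct simple
modules for $\End_{L_J}(M_J)$, and they have the stated endomorphism rings and
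dimensions. They are finite dimensional over $k$ by the Nullstellensatz, so
$\hat Z_{\lambda_J}^{-1}$ acts on each as a polynomial in
$\hat Z_{\lambda_J}$. By Proposition~\ref{pr:matrix}, they remain simple and
non-isomorphic over $A$, with the same endomorphisms. By
Lemma~\ref{le:Caction}, $J$ is the set of $j$ such that $X_j^f$ kills
$D(\mfn)$. So different sets $J$ give non-isomorphic modules.

Let $D$ be any simple $A$-module. It is finite dimensional, and each element
of $R$ acts on it either invertibly or as zero. Let
$J=\{j\mid X_j^fD=0\}$. For $\beta\in Q_+$ we have
$\hat Z_\beta^f=\prod_i(X_i^f)^{\alpha_i(\beta)}$. So $\hat Z_\beta$ acts
invertibly if $\beta\in Q^J_+$, and as zero otherwise.

We claim that each $Y_w\in I_J$ acts nilpotently on $D$. Since $w^{|W_0|}$ is
a translation, $Y_w^{|W_0|}$ is either zero or an element $Z_\mu\in I_J$. In
the second case write $\mu=x\beta$ with $\beta\in Q_+$. As $Z_\mu$ kills
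$M_J$, Lemma~\ref{le:Caction} shows that $\beta\notin Q^J_+$. Hence
$Z_\mu^2=\hat Z_\beta Z_\mu$ kills $D$, proving the claim.

The $Y_w\in I_J$, together with zero, are closed under multiplication and span
$I_J$. By Levitzki's theorem \cite[\S2.1]{RR}, a semigroup of nilpotent
operators on a finite dimensional space spans a nilpotent algebra. So
$I_JD\ne D$, and therefore $I_JD=0$. Thus $D$ is a simple module for
$(A/I_J)[\hat Z_{\lambda_J}^{-1}]$, and is one of the $D(\mfn)$.
\end{proof}

\begin{remark}\label{rk:formulae}
For $\mu=x\lambda_J$ with $x\in W_0$, let $e_\mu$ be the image of $xG_J$ in
$D(\mfn)$. The $e_\mu$ form a $\tilde k$-basis. Suppose that $\Phi$ is
irreducible, with highest root $\vartheta$, so that
$s_0=\tau_{\vartheta^\vee}s_\vartheta$. Writing $Y_i=Y_{s_i}$, the definition
gives
\[ Y_ie_\mu=\begin{cases}e_{s_i\mu}&\alpha_i(\mu)>0\\0&\text{otherwise}
\end{cases}\quad(1\le i\le r),\qquad
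Y_0e_\mu=\begin{cases}q^{-x^{-1}\vartheta^\vee}e_{s_\vartheta\mu}&
\vartheta(\mu)<0\\0&\text{otherwise.}\end{cases} \]
For $J=\varnothing$, the directed graph underlying these formulae appears in
Lam's work on random affine Weyl group elements~\cite{Lam}.
\end{remark}

As in~\cite{BL}, the \emph{weight spaces} of a module over an algebraically
closed field are the non-zero simultaneous eigenspaces of $C$.

\begin{corollary}\label{co:weights}
Let $k$ be algebraically closed.
\begin{enumerate}
\item The weight spaces of $D(\mfn)$ are the lines $ke_\mu$. The weights form
one $W_0$-orbit, and their stabilisers are the conjugates of $W_J$.
\item The number of simple modules with the same central character as
$D(\mfn)$ is the order of $\Hom(Q/(Q_J+Q^J),k^\times)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) By Lemma~\ref{le:Caction}, $C$ acts on $ke_{x\lambda_J}$ by the translate
under $x$ of its character on $ke_{\lambda_J}$. By part (2) of that lemma, the
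characters on different lines are different.

(2) By Lemma~\ref{le:Caction}\,(1), the central character records exactly the
set $J$ and the restriction to $Q^J_+$ of the character
$Q/Q_J\to k^\times$ defined by $\mfn$. The monoid $Q^J_+$ generates the group
$Q^J$, and the count follows.
\end{proof}

\section{Modules in indefinite type}\label{se:indef}

From now on $S$ is finite. For $v\in W$, let
$K(v)=\{u\in W\mid uv\text{ is reduced}\}$. Brink and Howlett proved that the
reduced words form a regular language, see \cite{BH} and \cite[\S4.8]{BB}. So
the set $\mcK=\{K(v)\mid v\in W\}$ is finite. If $u\in K(v)$, then $K(uv)$
consists of the $x$ such that $xu$ is reduced and lies in $K(v)$. In
particular, it depends only on $u$ and the set $K(v)$. For any $kW$-module
$U$, the rule
\begin{equation}\label{eq:cone}
Y_u(K(v)\otimes m)=\begin{cases}K(uv)\otimes um&u\in K(v)\\
0&\text{otherwise}\end{cases}
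\end{equation}
therefore defines operators on $k\mcK\otimes U$. It is an $A$-module structure,
since both $Y_xY_u$ applied at once and $Y_u$ followed by $Y_x$ give
$K(xuv)\otimes xum$ if the triple product $xuv$ is reduced, and zero if not.

\begin{lemma}\label{le:dcc}
The algebra $A$ embeds in a matrix ring over a division ring. Hence, for any
increasing sequence of subsets of $A$, the sequence of their right
annihilators is eventually constant.
\end{lemma}
\begin{proof}
Haglund and Wise~\cite{HW} proved that $W$ has a subgroup $H$ of finite index
that embeds in a right-angled Artin group. Right-angled Artin groups are
bi-orderable~\cite{DT}. So by the Malcev--Neumann theorem \cite[\S13.2]{Pa},
$kH$ embeds in a division ring.

The $A$-module $k\mcK\otimes kW$ is faithful, since
$Y_u(K(1)\otimes1)=K(u)\otimes u$. It is also a free right $kH$-module of
finite rank, and the two actions commute. This gives the embedding. The last
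statement holds in an Artinian ring, and passes to subrings by intersection.
\end{proof}

\begin{lemma}\label{le:ideals}
Suppose that some component is indefinite, and let $t_j$ be as in
Lemma~\ref{le:half}. Then elements of the right ideals $Y_{t_j}A$ for
different $j$ have disjoint supports. In particular, $A$ is not right
Noetherian.
\end{lemma}
\begin{proof}
If $t_jv$ is reduced then $t_j\in N(t_j)\subseteq N(t_jv)$. So the supports
lie in the sets $H(t_j)$, and the sum of the $Y_{t_j}A$ is direct.
\end{proof}

\begin{theorem}\label{th:primitive}
Suppose that no component is finite, that some component is indefinite, and
that either $k$ is at most countable or no component is affine. Then $A$ is
primitive.
\end{theorem}
\begin{proof}
For $0\ne a\in A$, write $a^+$ for its homogeneous component of highest
degree, and $\deg a$ for that degree. If $a^+b^+\ne0$ then
$(ab)^+=a^+b^+$. Let $c_1,c_2,\dots$ be as in Lemma~\ref{le:countable}, and
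partition the positive integers into infinite sets
$\Lambda_1,\Lambda_2,\dots$.

Fix $i$. We construct elements
\[ a_j=Y_{t_j}Y_{u_j}c_iY_{v_j},\qquad\text{with}\quad
a_j^+=Y_{t_j}Y_{u_j}c_i^+Y_{v_j}\ne0, \]
for finitely many $j\in\Lambda_i$, such that the common right annihilator of
the $a_j^+$ is zero. Suppose that those chosen so far annihilate some $y\ne0$;
at the start we may take $y=1$. Pick an unused $j\in\Lambda_i$. Since $A$ is
prime, there are $u_j,v_j$ with $Y_{t_j}Y_{u_j}c_i^+Y_{v_j}y\ne0$. Including
$a_j$ makes the common annihilator strictly smaller, so the process ends by
Lemma~\ref{le:dcc}. Let $b_i\in Ac_iA$ be the sum of these $a_j$.

We claim that the right ideal $\sum_i(1+b_i)A$ is proper. Otherwise
$1=\sum_i(1+b_i)y_i$ for finitely many non-zero $y_i$. Let $d$ be the largest
of their degrees, attained by $y_h$. Some $j\in\Lambda_h$ has
$a_j^+y_h^+\ne0$, and so $\deg(a_jy_h)>d$. The element $\sum_ib_iy_i$ is a sum
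of products $a_jy_i$, at most one for each $j$, and these have disjoint
supports by Lemma~\ref{le:ideals}. So it has degree greater than $d$. But it
equals $1-\sum_iy_i$, which has no terms of degree greater than $d$. This
proves the claim.

Let $\mathfrak M$ be a maximal right ideal containing every $1+b_i$. The
annihilator of the simple module $A/\mathfrak M$ is an ideal contained in
$\mathfrak M$. If it were non-zero, it would contain some $c_i$ and hence
$b_i$, giving $1\in\mathfrak M$. So $A$ is right primitive, and by the
anti-automorphism it is also left primitive.
\end{proof}

\begin{theorem}\label{th:unbounded}
If $W$ is irreducible and indefinite, then $A$ has finite dimensional simple
modules of arbitrarily large dimension.
\end{theorem}
\begin{proof}
Choose $g$ with $K(g)$ minimal under inclusion. If $gv$ is reduced then
$K(gv)\subseteq K(g)$, and so $K(gv)=K(g)$. Let
\[ \Sigma=\{u\in K(g)\mid K(ug)=K(g)\}. \]
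If $u,u'\in\Sigma$ then $u\in K(u'g)$, so $uu'g$ is reduced and
$K(uu'g)=K(ug)=K(g)$. Thus $\Sigma$ is a submonoid of $W$, and the $Y_u$ with
$u\in\Sigma$ span a copy of $k\Sigma$ in $A$.

Given $w\in W$, Theorem~\ref{th:join} provides $b$ with $wbg$ reduced, and then
$a$ with $ga(wbg)$ reduced. It follows that $gawb\in\Sigma$. We can choose $b$
to depend only on $K(w^{-1})$, and $a$ only on $K(wbg)$. So $W$ is covered by
at most $N=|\mcK|^2$ two-sided translates of $\Sigma$. In any finite quotient
$G$ of $W$, the image of $\Sigma$ is therefore a subgroup $H$ of index at most
$N$.

Suppose that all finite dimensional simple $A$-modules have dimension at most
$d$. In the module $k\mcK\otimes kG$ of~\eqref{eq:cone}, the subspace
$K(g)\otimes kG$ is a $k\Sigma$-submodule on which $\Sigma$ acts by left
multiplication through $H$. So each simple $kH$-module is a
$k\Sigma$-composition factor of a finite dimensional simple $A$-module, and
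has dimension at most $d$. By Frobenius reciprocity, the simple $kG$-modules
have dimension at most $Nd$. The same bound then holds for every subquotient
of $G$.

Margulis and Vinberg~\cite{MV} proved that an irreducible indefinite Coxeter
group of finite rank has a subgroup of finite index that maps onto a free
group of rank two. So every finite group on two generators is a subquotient of
some such $G$. For a prime $p$ different from the characteristic of $k$, the
group $\mathbb F_p\rtimes\mathbb F_p^\times$ has two generators and a simple
module of dimension $p-1$. Taking $p>Nd+1$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (1) is Theorem~\ref{th:prime}.

Suppose that no component is indefinite. Then $A=A'\otimes A''$, where $A'$ is
the finite dimensional algebra of the finite components and $A''$ is the
algebra of the affine components. By Theorem~\ref{th:free}, $A$ is a finitely
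generated module over a finitely generated central subalgebra, so (a), (b) and
(c) hold as in Corollary~\ref{co:PI}. The elements of positive degree in $A'$
generate a nilpotent ideal with quotient $A''$. So $A$ and $A''$ have the same
simple modules. Theorem~\ref{th:simples} now gives part (3), with the maximum
attained for $J=\varnothing$, and it gives (e) when $k$ is algebraically closed.

Suppose instead that $W'$ is an indefinite component, and consider the quotient
$\mcN(W')$ of $A$. It is not Noetherian, by Lemma~\ref{le:ideals}. It is
infinite dimensional and primitive, so it has an infinite dimensional simple
module. It is not a simple ring, so it is not PI, by Kaplansky's theorem that
primitive PI rings are simple \cite[13.3.8]{MR}. Together with
Theorem~\ref{th:unbounded}, this shows that (a), (b), (c) and (e) all fail.
This proves part (2).

The conditions in part (4) are sufficient by Theorem~\ref{th:primitive}.
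Conversely, let $D$ be a faithful simple module. Then $A$ is prime, so no
component is finite. Hence $A$ and $D$ are infinite dimensional, and some
component is indefinite by part (2). If there is an affine component, then $A$
has a central element $z$ that is transcendental over $k$, and $D$ is a vector
space over $k(z)$. Since $D$ has countable dimension over $k$, and the
elements $(z-a)^{-1}$, $a\in k$, are linearly independent, $k$ is at most
countable.
\end{proof}

\section{Example: The case $\tilde A_{n-1}$}\label{se:example}

Let $k$ be algebraically closed and $W_0=\sym n$. A subset $J$ corresponds to
a composition $(n_1,\dots,n_s)$ of $n$, whose proper partial sums form the
complement of $J$. Let $\theta_1,\dots,\theta_{s-1}\in k^\times$ be the values
of the $q_i$ with $i\notin J$, in order. We identify $W_0\lambda_J$ with the
set of words $a_1\dots a_n$ in which the letter $c$ occurs $n_c$ times, with
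$c$ standing for the $c$th largest value taken by the coordinates. By
Remark~\ref{rk:formulae}, the simple module has these words as a basis, and
the generators act as follows.
\begin{enumerate}
\item For $1\le i\le n-1$, $Y_i$ exchanges $a_i$ and $a_{i+1}$ if
$a_i<a_{i+1}$, and otherwise kills the word.
\item $Y_0$ exchanges $a_n$ and $a_1$ and multiplies by
$\theta_{a_n}\theta_{a_n+1}\cdots\theta_{a_1-1}$ if $a_n<a_1$, and otherwise
kills the word.
\end{enumerate}
Each simple module arises exactly once in this way. Its dimension is
$n!/(n_1!\cdots n_s!)$, as predicted in~\cite{BL}.

Taking the sum of the coordinates in each block identifies $Q/Q_J$ with the
vectors in $\bZ^s$ of sum zero. The image of $Q^J$ consists of those whose
$c$th entry is divisible by $n_c$ for every $c$. So $Q/(Q_J+Q^J)$ is the kernel
of the sum map $\prod_c\bZ/n_c\to\bZ/\gcd(n_1,\dots,n_s)$. By
Corollary~\ref{co:weights}, in characteristic zero each central character of
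this type belongs to
\[ \frac{n_1n_2\cdots n_s}{\gcd(n_1,\dots,n_s)} \]
simple modules. In characteristic $p$ the number is the part of this that is
prime to $p$. For the compositions $(1,2)$, $(1,3)$ and $(2,2)$ the formula
gives $2$, $3$ and $2$, in agreement with~\cite{BL}.

Finally, let $\mfm_0$ be the ideal of $R$ spanned by the elements of positive
length. Here $f=n$, and $X_i$ has degree $i$ in $P/Q\cong\bZ/n$. A basis of
$R^\sharp/\mfm_0R^\sharp$ is given by the monomials with no non-constant
divisor of degree zero. For $n=3$ there are five of these. For $n=4$ there are
ten, namely
\[ 1,\ X_1,\ X_1^2,\ X_1^3,\ X_2,\ X_3,\ X_3^2,\ X_3^3,\ X_1X_2,\ X_2X_3. \]
By Theorem~\ref{th:free}, $A/\mfm_0A$ has dimension $12\cdot5=60$ for $n=3$
and $144\cdot10=1440$ for $n=4$, over every field. The second value was found
in~\cite{BL} by computer in small characteristics, and was expected there to
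hold in general.

\begin{thebibliography}{99}

\bibitem{Abe} N.~Abe, \emph{Modulo $p$ parabolic induction of
pro-$p$-Iwahori Hecke algebra}, J. Reine Angew. Math. \textbf{749} (2019),
1--64.

\bibitem{BM} G.~Benkart and J.~Meinel, \emph{The center of the affine
nilTemperley--Lieb algebra}, Math. Z. \textbf{284} (2016), 413--439.

\bibitem{BL} D.~J. Benson and K.~J. Lim, \emph{Simple modules for affine
nilCoxeter algebras}, arXiv:2607.24247.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter
groups}, Graduate Texts in Mathematics, vol. 231, Springer, 2005.

\bibitem{BH} B.~Brink and R.~B. Howlett, \emph{A finiteness property and an
automatic structure for Coxeter groups}, Math. Ann. \textbf{296} (1993),
179--190.

\bibitem{CR} P.-E. Caprace and B.~R\'emy, \emph{Simplicity and superrigidity
of twin building lattices}, Invent. Math. \textbf{176} (2009), 169--221.

\bibitem{DT} G.~Duchamp and J.-Y. Thibon, \emph{Simple orderings for free
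partially commutative groups}, Internat. J. Algebra Comput. \textbf{2} (1992),
351--355.

\bibitem{Ed} T.~Edgar, \emph{Universal reflection subgroups and exponential
growth in Coxeter groups}, Comm. Algebra \textbf{41} (2013), 1558--1569.

\bibitem{Fo} E.~Formanek, \emph{Group rings of free products are primitive},
J. Algebra \textbf{26} (1973), 508--511.

\bibitem{Gr} R.~M. Green, \emph{The nil Temperley--Lieb algebra of type affine
$C$}, arXiv:1703.02609.

\bibitem{HW} F.~Haglund and D.~T. Wise, \emph{Coxeter groups are virtually
special}, Adv. Math. \textbf{224} (2010), 1890--1903.

\bibitem{Hu} J.~E. Humphreys, \emph{Reflection groups and Coxeter groups},
Cambridge University Press, 1990.

\bibitem{Lam} T.~Lam, \emph{The shape of a random affine Weyl group element
and random core partitions}, Ann. Probab. \textbf{43} (2015), 1643--1662.

\bibitem{MV} G.~A. Margulis and \`E.~B. Vinberg, \emph{Some linear groups
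virtually having a free quotient}, J. Lie Theory \textbf{10} (2000), 171--180.

\bibitem{MR} J.~C. McConnell and J.~C. Robson, \emph{Noncommutative Noetherian
rings}, Graduate Studies in Mathematics, vol.~30, Amer. Math. Soc., 2001.

\bibitem{Ne} P.~M. Neumann, \emph{The structure of finitary permutation
groups}, Arch. Math. (Basel) \textbf{27} (1976), 3--17.

\bibitem{Pa} D.~S. Passman, \emph{The algebraic structure of group rings},
Wiley, 1977.

\bibitem{Qi} D.~Qi, \emph{On irreducible, infinite, nonaffine Coxeter groups},
Fund. Math. \textbf{193} (2007), 79--93.

\bibitem{RR} H.~Radjavi and P.~Rosenthal, \emph{Simultaneous
triangularization}, Springer, 2000.

\bibitem{Sc} N.~A. Schmidt, \emph{Generic pro-$p$ Hecke algebras},
arXiv:1801.00353.

\bibitem{Vi} M.-F. Vign\'eras, \emph{The pro-$p$-Iwahori--Hecke algebra of a
reductive $p$-adic group, II}, M\"unster J. Math. \textbf{7} (2014), 363--379.

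\end{thebibliography}

\end{document}
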